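# A SHORT PROOF OF SUBELLIPTICITY OF THE $\bar\partial$-NEUMANN PROBLEM ON NONSMOOTH DOMAINS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Straube ([12], Theorem 1) proved that the $\bar\partial$-Neumann problem is subelliptic near a Lipschitz boundary point of a pseudoconvex domain, provided there is a bounded plurisubharmonic function whose Hessian grows like a negative power of the boundary distance. His theorem is a nonsmooth counterpart of Catlin's criterion ([3], Theorem 2.2). It followed work on piecewise smooth strictly pseudoconvex domains ([7], [10]), and related conditions were later studied by Harrington [6]. Recently Sarkar ([11], Theorem 1.4) obtained a global version with no boundary regularity. His argument follows Straube's, with a new lemma on harmonic functions in place of a theorem of Jerison and Kenig.

This paper gives a simpler proof of Straube's theorem. As in [12], a Sobolev norm is bounded by a weighted $\mathcal L^2$-norm, which is in turn bounded by $\|\bar\partial u\|_0+\|\bar\partial^*u\|_0$. Both steps become elementary.

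For the first step, [12] solves a Dirichlet problem to reduce to harmonic coefficients. It then uses interior estimates for harmonic functions and the theory of fractional Sobolev spaces on Lipschitz domains. Here we cut the form off at distance $t$ from the boundary, apply Plancherel's theorem, and integrate in $t$.

In the second step, the difficulty is that restriction to a smooth subdomain destroys the boundary condition. In [12] the condition is restored by means of the $\bar\partial$-Neumann operators of the subdomains. This uses Kohn's theorem on their boundary regularity, uniform bounds for their norms, and the identification of a weak limit. Here we take the nearest form that satisfies the boundary condition, measuring distance in the graph norm of $\bar\partial^*$ alone. The main observation is that this orthogonal projection leaves $\bar\partial u$ unchanged on the subdomain.

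The only estimate quoted in the proof is Hörmander's basic inequality on smooth domains, which also underlies [12]. The Lipschitz hypothesis is never used. The other two results of [12], on piecewise smooth boundaries of finite type and on compactness, are deduced in section 4. Section 5 records the origin of the ideas that are borrowed.

## 2. Statement of results

Throughout, $\Omega$ is a bounded pseudoconvex domain in $\mathbb C^n$, $\delta$ is the distance to $b\Omega$, and $S_t=\{z\in\Omega:\delta(z)<t\}$. Forms are extended by zero outside the set where they are given, and $\hat u$ is the coefficientwise unitary Fourier transform of this extension. The norm of $W^s(\mathbb C^n)$ is given by $\|u\|_{s,\mathbb C^n}^2=\int(1+|\xi|^2)^s|\hat u|^2$. For an open set $G$, $\|\cdot\|_{s,G}$ is the infimum of this norm over all extensions, as in [12]. We put $dd^c=2i\partial\bar\partial$.

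Fix $1\le q\le n$. For a $(0,q)$-form $f=\sum'_Jf_J\,d\bar z_J$, with coefficients antisymmetric in $J$ and primed sums running over increasing multi-indices, let $|f|^2=\sum'_J|f_J|^2$. Let $\theta$ be the formal adjoint of $\bar\partial$. On a bounded open set $G$ we write
$$\mathcal D(G)=\operatorname{dom}(\bar\partial)\cap\operatorname{dom}(\bar\partial^*)\subseteq\mathcal L^2_{(0,q)}(G),\qquad Q_G(f)=\int_G\big(|\bar\partial f|^2+|\theta f|^2\big),$$
and we abbreviate $Q_\Omega$ to $Q$.

A *test form* is a smooth form with compact support. By definition, the maximal operator $\bar\partial$ is the adjoint of $\theta$ acting on test forms. Hence $\bar\partial^*$ is the closure of the latter operator. Thus, on any $G$, we have $\bar\partial^*f=\theta f$ on $\operatorname{dom}(\bar\partial^*)$, and *test forms are dense in $\operatorname{dom}(\bar\partial^*)$ for the graph norm of $\bar\partial^*$*. It follows from this and the product rule that multiplication by a function in $C_0^\infty(\mathbb C^n)$ preserves $\mathcal D(G)$. Finally, $N_q$ denotes the inverse of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on $\mathcal L^2_{(0,q)}(\Omega)$.

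**Theorem 1.** *Let $P\in b\Omega$, let $U$ be an open neighborhood of $P$, and let $0\le\varepsilon<1$. Suppose that a bounded plurisubharmonic function $\lambda$ on $U\cap\Omega$ satisfies*
$$dd^c\lambda\ge c\,\delta^{-2\varepsilon}\,dd^c|z|^2 \tag{1}$$
*in the sense of currents, with $c>0$. Then for each neighborhood $V\Subset U$ of $P$ there is a constant $C$ such that, for $1\le q\le n$,*

(i) $\quad\|u\|_{\varepsilon,\Omega\cap V}\le C(\|\bar\partial u\|_0+\|\bar\partial^*u\|_0)$ *for all* $u\in\mathcal D(\Omega)$;

(ii) $\quad\|N_qu\|_{\varepsilon,\Omega\cap V}\le C\|u\|_0$ *for all* $u\in\mathcal L^2_{(0,q)}(\Omega)$.

*Remark 1:* This contains Theorem 1 of [12], which assumes in addition that $b\Omega$ is Lipschitz near $P$ and that $\varepsilon<1/2$. For weights defined on all of $\Omega$, these two assumptions were already removed in [11]. The contribution here is the proof.

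For the next result, suppose that near $P$ the domain $\Omega$ coincides with $\{\rho_1<0,\dots,\rho_m<0\}$, where the $\rho_k$ are smooth, $\rho_k(P)=0$, and $d\rho_k(P)\ne0$. Suppose also that near $P$ each hypersurface $\{\rho_k=0\}$ is pseudoconvex from the side $\{\rho_k<0\}$ and has finite D'Angelo type. This includes the piecewise smooth boundaries of finite type considered in [12].

**Theorem 2.** *At such a point $P$, estimates* (i) *and* (ii) *hold for some $\varepsilon>0$ and some neighborhood $V$ of $P$.*

The proof of Theorem 1 also gives Straube's extension of Catlin's compactness theorem ([12], Corollary 3; [2], Theorem 1).

**Corollary 3.** *Suppose that for every $M>0$ there are a neighborhood $U$ of $b\Omega$ and a plurisubharmonic function $\lambda:U\cap\Omega\to[0,1]$ with $dd^c\lambda\ge M\,dd^c|z|^2$. Then $N_q$ is compact for $1\le q\le n$.*

## 3. Proof of Theorem 1

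We quote two classical facts. The first is that $\Omega$ is an increasing union of smoothly bounded pseudoconvex domains $\Omega_\nu\Subset\Omega$ ([9], Theorem 2.6.11, and Sard's theorem). To state the second, put
$$H_\psi(f)=\sum_K{}'\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial\bar z_k}f_{jK}\overline{f_{kK}},\qquad \partial\psi\lrcorner f=\sum_K{}'\sum_j\frac{\partial\psi}{\partial z_j}f_{jK}\,d\bar z_K .$$
If $G$ is a smoothly bounded pseudoconvex domain, $\psi\in C^\infty(\overline G)$ is real, and $f\in\mathcal D(G)$, then
$$\int_GH_\psi(f)\,e^{-\psi}\le\int_G\big(|\bar\partial f|^2+|\theta f+\partial\psi\lrcorner f|^2\big)e^{-\psi}. \tag{2}$$
This is Hörmander's basic inequality, that is, the Morrey–Kohn–Hörmander formula combined with the density lemma for smooth domains ([8], section 2.1; [4], Proposition 4.3.1 and Lemma 4.3.2). It does not require $\psi$ to be plurisubharmonic.

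Below, $C$ denotes various constants that are independent of the forms and of the parameter $t$.

*Reduction to a weighted estimate.* Let $v\in\mathcal D(\Omega)$ and $t>0$. Mollify the characteristic function of $\{z\in\Omega:\delta(z)>t/2\}$ at scale $t/4$. This gives $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/t$, and with $\chi=1$ near $\Omega\setminus S_t$. The form $g=\chi v$ satisfies
$$\|v-g\|_0^2\le\int_{S_t}|v|^2,\qquad Q(g)\le2Q(v)+Ct^{-2}\int_{S_t}|v|^2.$$
Since $g$ has compact support in $\Omega$, its derivatives $\bar\partial g$ and $\theta g$ may be computed on $\mathbb C^n$. The symbols of $\bar\partial$ and $\theta$ are adjoint to each other, and $\bar\partial\theta+\theta\bar\partial=-\Delta/4$. Therefore $|\widehat{\bar\partial g}|^2+|\widehat{\theta g}|^2=|\xi|^2|\hat g|^2/4$ almost everywhere, and
$$\int|\xi|^2|\hat g|^2=4Q(g). \tag{3}$$
Writing $v=(v-g)+g$, we obtain
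$$\int_{|\xi|>1/t}|\hat v|^2\le2\|v-g\|_0^2+8t^2Q(g)\le C\int_{S_t}|v|^2+Ct^2Q(v). \tag{4}$$

For $0<\varepsilon<1$, integrate (4) over $0<t<1$ against the measure $2\varepsilon t^{-2\varepsilon-1}dt$. For $a>0$, the set $\{t:a<t<1\}$ has measure $(a^{-2\varepsilon}-1)_+$. Tonelli's theorem, with $a=1/|\xi|$ on the left and $a=\delta(z)$ on the right, gives
$$\int(|\xi|^{2\varepsilon}-1)_+|\hat v|^2\le C\int_\Omega\delta^{-2\varepsilon}|v|^2+\frac{C\varepsilon}{1-\varepsilon}Q(v).$$
Since $(1+|\xi|^2)^\varepsilon\le2+(|\xi|^{2\varepsilon}-1)_+$, we conclude that
$$\|v\|^2_{\varepsilon,\mathbb C^n}\le C\Big(\int_\Omega\delta^{-2\varepsilon}|v|^2+Q(v)+\|v\|_0^2\Big). \tag{5}$$
For $\varepsilon=0$ this inequality is trivial.

*The weighted estimate.* Let $U$ be any open set and let $\varphi\in C_0^\infty(U)$. Let $w\ge0$ be measurable and locally bounded on $U\cap\Omega$. Suppose that $\lambda:U\cap\Omega\to[0,1]$ is plurisubharmonic and that $dd^c\lambda\ge w\,dd^c|z|^2$. We claim that
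$$\int_{U\cap\Omega} w\,|\varphi u|^2\le18\,Q(\varphi u),\qquad u\in\mathcal D(\Omega). \tag{6}$$

We begin on $\Omega_\nu$, with a computation due to Catlin. Let $f\in\mathcal D(\Omega_\nu)$ vanish outside $E=\overline\Omega_\nu\cap\operatorname{supp}\varphi$, which is a compact subset of $U\cap\Omega$. Extend $\lambda$ by zero and mollify at scale $\eta$, obtaining a smooth function $\lambda_\eta:\mathbb C^n\to[0,1]$. For small $\eta$ we have $dd^c\lambda_\eta\ge w_\eta\,dd^c|z|^2$ on $E$, where $w_\eta$ is the corresponding mollification of $w$.

Set $\psi=e^{\lambda_\eta}/(2e)$, so that $1/(2e)\le\psi\le1/2$. On $E$,
$$H_\psi(f)=\psi H_{\lambda_\eta}(f)+\psi^{-1}|\partial\psi\lrcorner f|^2\ge\frac{w_\eta}{2e}|f|^2+2|\partial\psi\lrcorner f|^2 .$$
Insert this in (2) and use $|\theta f+\partial\psi\lrcorner f|^2\le2|\theta f|^2+2|\partial\psi\lrcorner f|^2$. The terms containing $\partial\psi\lrcorner f$ cancel. Since $e^{-1/2}\le e^{-\psi}\le1$, what remains gives $\int_Ew_\eta|f|^2\le4e^{3/2}Q_{\Omega_\nu}(f)$. Now $4e^{3/2}<18$, and $w_\eta\to w$ almost everywhere on $E$ as $\eta\to0$. By Fatou's lemma,
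$$\int_Ew|f|^2\le18\,Q_{\Omega_\nu}(f). \tag{7}$$

We now pass to $\Omega$. Let $X$ be the space of $(0,q)$-forms in $\operatorname{dom}(\bar\partial^*)$ on $\Omega$. It is a Hilbert space under the inner product
$$\langle a,b\rangle=(a,b)+(\theta a,\theta b),$$
where $(\cdot,\cdot)$ is the inner product of $\mathcal L^2(\Omega)$. Let $X_\nu$ be the closure in $X$ of the test forms supported in $\Omega_\nu$. Elements of $X_\nu$ vanish outside $\Omega_\nu$ and belong to the domain of $\bar\partial^*$ on $\Omega_\nu$.

Given $u\in\mathcal D(\Omega)$, let $u_\nu$ be its orthogonal projection onto $X_\nu$. The spaces $X_\nu$ increase. Their union contains every test form on $\Omega$ and so is dense in $X$. Consequently $u_\nu\to u$ and $\theta u_\nu\to\theta u$ in $\mathcal L^2(\Omega)$.

If $\alpha$ is a test $(0,q+1)$-form on $\Omega_\nu$, then $\theta\alpha\in X_\nu$ and $\theta\theta\alpha=0$. Hence
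$$0=\langle u-u_\nu,\theta\alpha\rangle=(u-u_\nu,\theta\alpha). \tag{8}$$
This says exactly that $\bar\partial u_\nu=\bar\partial u$ on $\Omega_\nu$ in the sense of distributions. (When $q=n$, both sides are zero.) Thus $u_\nu\in\mathcal D(\Omega_\nu)$, and the product rule gives $Q_{\Omega_\nu}(\varphi u_\nu)\to Q(\varphi u)$. Apply (7) to $f=\varphi u_\nu$. Fatou's lemma, along a subsequence for which $u_\nu\to u$ almost everywhere, yields (6).

*Conclusion.* Suppose $\Omega\subseteq\{|z|<R\}$. Taking $U=\mathbb C^n$, $\lambda=|z|^2/R^2$, and $\varphi=1$ on $\Omega$ in (6) gives the familiar estimate
$$\|u\|_0^2\le18R^2\,Q(u),\qquad u\in\mathcal D(\Omega). \tag{9}$$
In particular, $Q(\varphi u)\le CQ(u)$ for each fixed cutoff function $\varphi$.

Now let $U$, $V$, and $\lambda$ be as in Theorem 1. After an affine change of $\lambda$, which alters only $c$, we may assume $0\le\lambda\le1$. Choose $\varphi\in C_0^\infty(U)$ equal to $1$ on $V$. Use (5) with $v=\varphi u$, then (6) with $w=c\,\delta^{-2\varepsilon}$, and (9). The result is
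$$\|u\|^2_{\varepsilon,\Omega\cap V}\le\|\varphi u\|^2_{\varepsilon,\mathbb C^n}\le CQ(u),$$
which is (i). For $u\in\mathcal L^2_{(0,q)}(\Omega)$ we have $N_qu\in\mathcal D(\Omega)$, and (9) gives
$$Q(N_qu)=(u,N_qu)\le C\|u\|_0\,Q(N_qu)^{1/2}. \tag{10}$$
So (ii) follows by applying (i) to $N_qu$. Theorem 1 is proved. $\square$

## 4. Remaining proofs

As in [12], the geometric input for Theorem 2 is Catlin's construction of weights ([3], Theorem 9.2), which we quote and do not simplify. It states the following. Let $\{\rho=0\}$ be a smooth hypersurface through $P$ which, near $P$, is pseudoconvex from the side $\{\rho<0\}$ and of finite type. Then there are $\varepsilon_0,c>0$ and a neighborhood of $P$ on which, for every sufficiently small $t>0$, there is a smooth plurisubharmonic function $g_t$ with $|g_t|\le1$ and
$$dd^cg_t\ge c\,t^{-2\varepsilon_0}\,dd^c|z|^2 \tag{11}$$
at the points of $\{\rho<0\}$ whose distance to the hypersurface is less than $t$.

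Let $g_{k,t}$ be these functions for $\rho_k$, $1\le k\le m$. We may use common constants $c$ and $\varepsilon_0<1$, and a common small ball $U$ centered at $P$. For $z\in U\cap\Omega$, a nearest point of $b\Omega$ lies within $2|z-P|$ of $P$. If $U$ is small enough, this point is therefore on one of the $m$ hypersurfaces. So at each point of $U\cap S_t$, at least one $g_{k,t}$ satisfies (11).

Fix $\varphi\in C_0^\infty(U)$ equal to $1$ on a neighborhood $V$ of $P$. Apply (6) with $\lambda=(2m)^{-1}\sum_k(1+g_{k,t})$, and with $w$ equal to $(2m)^{-1}c\,t^{-2\varepsilon_0}$ on $S_t$ and zero elsewhere. This gives
$$\int_{S_t}|\varphi u|^2\le Ct^{2\varepsilon_0}Q(u)$$
for small $t$, and hence by (9) for all $0<t<1$. By (4),
$$\int_{|\xi|>1/t}|\widehat{\varphi u}|^2\le Ct^{2\varepsilon_0}Q(u),\qquad0<t<1. \tag{12}$$
Integrating against $2\varepsilon t^{-2\varepsilon-1}dt$ as before proves (i) for every $0<\varepsilon<\varepsilon_0$. Estimate (ii) then follows from (10). This proves Theorem 2. $\square$

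For Corollary 3, fix $M$ and the corresponding $U$ and $\lambda$. Choose $\varphi\in C_0^\infty(U)$ with $0\le\varphi\le1$ and $\varphi=1$ near $b\Omega$. Then $\varphi=1$ on $\Omega\setminus E_M$ for some compact set $E_M\subset\Omega$. By (6) with $w=M$ and the product rule,
$$\|u\|_0^2\le\frac{36}{M}Q(u)+C_M\int_{E_M}|u|^2,\qquad u\in\mathcal D(\Omega). \tag{13}$$
Consider a sequence in $\mathcal D(\Omega)$ on which $Q$ is bounded. By (3) and (9) it is bounded in $W^1_{\mathrm{loc}}(\Omega)$, so by Rellich's lemma a subsequence converges in $\mathcal L^2_{\mathrm{loc}}(\Omega)$. Apply (13) to differences of its terms. Since $M$ is arbitrary, the subsequence is Cauchy in $\mathcal L^2(\Omega)$. Thus $\mathcal D(\Omega)$, with the norm $Q^{1/2}$, embeds compactly in $\mathcal L^2_{(0,q)}(\Omega)$. By (10), $N_q$ is compact. $\square$

## 5. Further remarks

*Remark 2:* The idea of pairing frequencies of size $1/t$ with a boundary strip of width $t$ comes from Catlin's proof of [3], Theorem 2.2, where it is carried out with tangential operators on a smooth domain. The splitting $v=(1-\chi)v+\chi v$, followed by integration in $t$, is the standard $K$-method of real interpolation ([1], chapter 3), written out here on the Fourier side. Applied to the extension by zero, it needs no boundary coordinates.

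*Remark 3:* Exponentiating the weight to derive (7) from (2) is Catlin's device ([2], (2.3); [3], Theorem 2.1). The plan of transferring this estimate from smooth subdomains by correcting the restricted forms is Straube's, and estimates of the type (6) are known by his method ([12]; see also [13], chapter 2). Fu and Zhu ([5], section 3) used the density of test forms in $\operatorname{dom}(\bar\partial^*)$ to show that Straube's corrected forms converge in graph norm. Projection onto an increasing family of subspaces is also a standard tool. What is added here is (8), which shows that the projection already is a suitable correction. This step uses only $\theta^2=0$, so it applies to any exhaustion of any open set, pseudoconvex or not.
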